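\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\id}{\operatorname{Id}}

\begin{document}

\title[Legendrian foliations and constant rank]{On Legendrian foliations in contact manifolds: Singularities and neighborhoods from a form of constant rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Y.~Huang, on the singular loci of coisotropic submanifolds and on contact germs along Legendrian foliations. Both come from a skew form whose rank does not drop at the singular points. The first theorem involves a small isotopy of the submanifold. We show by example that this isotopy cannot in general be required to preserve coisotropy.
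\end{abstract}

\section{introduction}

Let $(M^{2n+1},\xi=\ker\alpha)$ be a closed contact manifold and $Y^k\subset M$ a closed submanifold with $n+1\le k\le 2n$. Write $\lambda=\alpha|_{TY}$. The \emph{singular locus} $S(Y)$ is the zero set of $\lambda$. One calls $Y$ \emph{coisotropic} if $T_pY\cap\xi_p$ is a coisotropic subspace of $(\xi_p,d\alpha)$ for every $p\in Y$. If in addition $k=n+1$, then $\F=\ker\lambda$ is a singular foliation, called a \emph{Legendrian foliation}.

For $n=1$ this is the characteristic foliation of a surface. Its singularities are generically isolated, and it determines the contact germ \cite{Gir91}. Huang \cite[Theorems 1.1 and 1.5]{Hua13} stated analogs of these two facts in all dimensions. His arguments compute in Darboux charts and treat the singular and nonsingular parts of $Y$ separately. Here we derive both theorems from one observation: $Y$ is coisotropic exactly when $d\lambda+ds\wedge\lambda$ has constant rank $2(k-n)$ on $TY\oplus\RR$. The first result is the following.

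\begin{theorem}\label{thm:sing}
Let $Y^k\subset M^{2n+1}$ be coisotropic, with $n+1\le k\le 2n$.
\begin{enumerate}
\item $S(Y)$ is a union of leaves of a $(2n-k)$-dimensional foliation $\h$, defined near $S(Y)$, whose holonomy preserves $\lambda$. Every leaf has flat normal bundle.
\item There are arbitrarily $C^\infty$-small isotopies of $Y$ to submanifolds $Y'$ such that $S(Y')$ is empty or a closed submanifold of dimension $2n-k$. If $k=n+1$, the normal bundle of $S(Y')$ in $Y'$ is flat as a vector bundle, and hence as a $2$-disk bundle.
\end{enumerate}
\end{theorem}

Part (2) is \cite[Theorem 1.1]{Hua13} as it is worded, with the additional conclusions that the components are compact and that the flat structure is linear. That wording puts no condition on the isotopy, and our $Y'$ need not be coisotropic. (It is coisotropic when $k=2n$; see Remark~\ref{rmk:keep} for another case.) Propositions 2.2 and 2.17 of \cite{Hua13} assert more, namely that the conclusion holds generically \emph{among coisotropic submanifolds}. We do not prove this stronger form of the theorem, because it is false.

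\begin{theorem}\label{thm:example}
Suppose $n+1\le k\le 2n-1$ and $(n,k)\neq(2,3)$. There are a closed contact manifold $M^{2n+1}$ and a closed coisotropic submanifold $Y^k$ such that, for every coisotropic $Y'$ sufficiently $C^\infty$-close to $Y$, the set $S(Y')$ contains an embedded $n$-disk. In particular, some path component of $S(Y')$ is not a manifold of dimension $2n-k$.
\end{theorem}

\begin{remark}
The case $(n,k)=(2,3)$ of the stronger form is not decided here. The proof of Theorem~\ref{thm:sing} does not use Theorem~\ref{thm:example}.
\end{remark}

For the second result, let $\F$ be a co-oriented singular codimension one foliation on $Y^{n+1}$. Following \cite{Nie13}, a \emph{regular equation} for $\F$ is a $1$-form $\lambda$ such that $\F=\ker\lambda$, $\lambda\wedge d\lambda=0$, and $d\lambda\ne0$ at the zeros of $\lambda$.

\begin{theorem}\label{thm:nbhd}
Let $\F$ be a singular foliation on $Y^{n+1}$ with a regular equation.
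\begin{itemize}
\item \emph{(Existence)} Some rank $n$ vector bundle over $Y$ carries a contact structure near the $0$-section which induces $\F$ as a Legendrian foliation.
\item \emph{(Uniqueness)} If $Y\subset M^{2n+1}$ and two contact structures $\xi_0,\xi_1$ on $M$ both induce $\F$, then there is a diffeomorphism $\phi:\U_0\to\U_1$ between neighborhoods of $Y$ with $\phi^*\xi_1=\xi_0$ and $\phi|_Y=\id_Y$.
\end{itemize}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.5]{Hua13}, which assumes that $\F$ has ``normally controlled singularities'' and concludes only that $\phi(Y)=Y$. Indeed, that hypothesis \cite[\S3.2]{Hua13} provides a defining form whose differential is an area form on the normal disks of the singular locus. Such a form is a regular equation. Our proof also applies to coisotropic submanifolds of every dimension, with $TY\cap\xi$ in place of $\F$.
\end{remark}

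The statement of Theorem~\ref{thm:nbhd} is not new. Niederkr\"uger \cite[\S I.1]{Nie13} states it and refers to his habilitation thesis for the proofs, which we have not seen. Huang \cite{Hua14} returned to the uniqueness statement through a dynamical study of the singular locus, now allowing components of dimension $n$. For nonsingular coisotropic submanifolds see \cite{LOTV14} and \cite{Sac19}.

Our proof of Theorem~\ref{thm:nbhd} transcribes Gotay's coisotropic embedding theorem \cite{Got82} through the standard correspondence between contact forms and symplectic forms on $TM\oplus\RR$ (see for instance \cite{PSV26}). The point is that it then needs no information about the singular locus. For $k=n+1$, Theorem~\ref{thm:sing}(1) is Kupka's theorem \cite{Kup64}, and our argument extends its usual proof \cite[\S I.1]{Nie13}. We have not found the proof of Theorem~\ref{thm:sing}(2), or Theorem~\ref{thm:example}, in the literature.

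Section~\ref{sec:sing} treats singular loci and proves Theorems~\ref{thm:sing} and~\ref{thm:example}. Section~\ref{sec:nbhd} proves Theorem~\ref{thm:nbhd}, and uses only Lemma~\ref{lem:rank} from Section~\ref{sec:sing}.

\section{The singular loci of coisotropic submanifolds}\label{sec:sing}

\subsection{Coisotropy as a rank condition}

Put $m=k-n\ge1$. For any manifold $X$ let $\hT X=TX\oplus\RR$, and let $ds$ be the projection to $\RR$. A $1$-form $\theta$ on $X$ defines a skew form $\Omega_\theta=d\theta+ds\wedge\theta$ on $\hT X$, that is,
\[
\Omega_\theta\big((v,a),(w,b)\big)=d\theta(v,w)+a\,\theta(w)-b\,\theta(v).
\]
Its powers are
\begin{equation}\label{eqn:power}
\Omega_\theta^{\,j+1}=(d\theta)^{j+1}+(j+1)\,ds\wedge\theta\wedge(d\theta)^j .
\end{equation}
Thus a $1$-form $\alpha$ on $M^{2n+1}$ is contact exactly where $\Omega_\alpha$ is nondegenerate.

\begin{lemma}\label{lem:rank}
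The following are equivalent:
\begin{enumerate}
\item $Y$ is coisotropic;
\item $\Omega_\lambda$ has rank $2m$ at every point of $Y$;
\item $\lambda\wedge(d\lambda)^m\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the symplectic space $(\hT_pM,\Omega_\alpha)$ consider $W=\hT_pY$ and the line $\ell=0\oplus\RR\subset W$. Since $\dim W=k+1$ and $\dim W^\perp=2n+1-k$, the form $\Omega_\lambda=\Omega_\alpha|_W$ has rank at least $2m$, with equality if and only if $W^\perp\subset W$. By \eqref{eqn:power}, (2) is therefore equivalent to (3).

Next, $\ell^\perp=\xi_p\oplus\RR$. So $T_pY\cap\xi_p$ is coisotropic in $\xi_p$ if and only if $W\cap\ell^\perp$ contains its orthogonal $W^\perp+\ell$. This again means $W^\perp\subset W$.
\end{proof}

\subsection{The foliation near the singular locus}

Let $Y$ be coisotropic and write $S=S(Y)$. Along $S$ we have $\Omega_\lambda=d\lambda$, so the open set $V=\{(d\lambda)^m\ne0\}$ contains $S$. The next proposition is Theorem~\ref{thm:sing}(1).

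\begin{prop}\label{prop:fol}
On $V$, the kernel of $d\lambda$ integrates to a foliation $\h$ of dimension $2n-k$. In a foliation chart, $\lambda$ is the pullback of a $1$-form $\beta$ on the $2m$-dimensional transversal, and $d\beta$ is symplectic. Hence $S$ is a union of leaves. The normal bundle of each leaf is flat.
\end{prop}

\begin{proof}
Differentiating $\lambda\wedge(d\lambda)^m=0$ gives $(d\lambda)^{m+1}=0$. So the closed form $d\lambda$ has constant rank $2m$ on $V$, and its kernel is integrable, of dimension $k-2m=2n-k$. If $X$ is a vector field in this kernel, then
\[
0=i_X\big(\lambda\wedge(d\lambda)^m\big)=\lambda(X)\,(d\lambda)^m .
\]
Thus $\lambda(X)=0$ and $\LL_X\lambda=0$, which gives the form $\beta$. Finally, the linearized holonomy of any foliation is a flat connection (the Bott connection) on the normal bundle of each leaf.
\end{proof}

Let $N\subset T^*V$ be the annihilator of $T\h$. It is a vector bundle of rank $2m$, and $\lambda|_V$ is a section of $N$.

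\begin{lemma}\label{lem:flat}
If $m=1$, then $N$ admits a flat linear connection over a neighborhood of $S$.
\end{lemma}

\begin{proof}
On each transversal define a vector field $Z$ by $i_Zd\beta=\beta$. At $p\in S$ it vanishes, and its linearization is an endomorphism $A_p$ of $N_p^*=T_pY/T_p\h$, independent of the chart. Since $\LL_Zd\beta=d\beta$, the trace of $A_p$ is $1$. Write $S=S_+\sqcup S_-$, where $\det A\ge\frac14$ on $S_+$ and $\det A<\frac14$ on $S_-$.

At a point of $S_+$ the zero of $Z$ is isolated. Nearby, $S$ is therefore a single plaque, on which $\det A$ is constant. So $S_+$ is open and closed in $S$, and is a finite union of compact leaves. The bundle $N$ is flat over $S_+$ by Proposition~\ref{prop:fol}, hence also over a tubular neighborhood of $S_+$.

On the compact set $S_-$ the eigenvalues $\frac12\pm\sqrt{\frac14-\det A}$ are real and distinct. Extend $A$ smoothly off $S$ by patching the Jacobian matrices of $Z$ with a partition of unity. Near $S_-$ the eigenvalues remain real and distinct, so $N$ splits there into two real line bundles. These are flat, having structure group $\{\pm1\}$. It remains to take the two neighborhoods disjoint.
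\end{proof}

\subsection{Perturbing the singular locus}

The idea is to make $\lambda$ transverse to zero as a section of $N$, rather than of $T^*Y$.

\begin{proof}[Proof of Theorem~\ref{thm:sing}(2)]
Choose compactly supported sections $\gamma_1,\dots,\gamma_q$ of $N$ which span $N$ over an open neighborhood $U$ of $S$. If $m=1$, shrink $U$ so that $N|_U$ is flat. For $c\in\RR^q$ put $\lambda_c=\lambda+\sum c_i\gamma_i$.

Since $Y\setminus U$ is compact, the zero set $S_c$ of $\lambda_c$ lies in $U$ when $c$ is small. By parametric transversality, $\lambda_c|_U$ is transverse to the $0$-section of $N$ for almost every $c$. For such small $c$, the set $S_c$ is empty or a closed submanifold of dimension $k-2m=2n-k$. Its normal bundle is $N|_{S_c}$, which is flat if $m=1$.

Extend the $\gamma_i$ to $1$-forms on $M$. For small $c$, the forms $\alpha_t=\alpha+t\sum c_i\gamma_i$, $0\le t\le1$, are contact. Gray's theorem \cite[Theorem 2.2.2]{Gei08} gives an isotopy $\psi_t$ of $M$ with $d\psi_t(\xi)=\ker\alpha_t$. It is generated by the vector field $X_t\in\ker\alpha_t$ for which $i_{X_t}d\alpha_t+\dot\alpha_t$ vanishes on $\ker\alpha_t$, so it tends to the identity in $C^\infty$ as $c\to0$. Set $Y'=\psi_1^{-1}(Y)$. Then $\psi_1$ maps the pair $(Y',S(Y'))$ diffeomorphically onto $(Y,S_c)$.
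\end{proof}

\begin{remark}\label{rmk:keep}
By Lemma~\ref{lem:rank}, $Y'$ is coisotropic if and only if $\lambda_c\wedge(d\lambda_c)^m=0$. This is automatic for $k=2n$. It also holds if $\h$ is given near $S$ by a proper submersion and the $\gamma_i$ are pulled back from its base. In that case $\lambda_c$ is, near the supports of the $\gamma_i$, locally pulled back from $\RR^{2m}$.
\end{remark}

\subsection{Singular loci that persist}

The perturbation in \cite[Proposition 2.2]{Hua13} uses coordinates with $\lambda=-y_1dx_1$ along a whole $n$-dimensional component of $S$. In general such coordinates exist only locally, and expanding holonomy obstructs every coisotropic perturbation. The expansion condition below is modeled on Ma\~n\'e's quasi-Anosov condition \cite{Man77}.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Put $r=2n-k\geq1$, so that $m+r=n$ and $(m,r)\ne(1,1)$.

\smallskip
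\emph{Step 1: an expanding action.} There are a closed $r$-manifold $B$ and an action of $\pi_1(B)$ on the flat torus $T^m$ such that
\begin{equation}\label{eqn:expand}
\text{for each tangent vector $v\neq0$, some $f\in\pi_1(B)$ has $|Df\,v|>|v|$.}
\end{equation}
If $m\ge2$, take $B=T^r$. Let one generator act by the companion matrix $C\in SL(m,\ZZ)$ of $t^m-3t+(-1)^m$, and let the others act trivially. This polynomial has no root on the unit circle, so $\{C^jv\}_{j\in\ZZ}$ is unbounded for every $v\ne0$.

If $m=1$, then $r\ge2$. Let $B$ be the product of a genus two surface and $T^{r-2}$, so that $\pi_1(B)$ surjects onto a free group of rank two. Let the free generators act on $\RR/2\pi\ZZ$ by $x\mapsto x+\frac12\sin x$ and $x\mapsto x+\frac{2\pi}3$. A power of the second map moves any given point to one where the first has derivative greater than $1$.

\smallskip
\emph{Step 2: the submanifold.} Let $L^n=(\widetilde B\times T^m)/\pi_1(B)$, with its horizontal foliation $\G$. Let $M$ be the unit cotangent bundle of $L\times S^1$ for a product metric, with the canonical contact form. Let $Y$ consist of the unit covectors which are based on $L\times\{0\}$ and annihilate $T\G$. This is an $S^m$-bundle over $L$, so $\dim Y=k$.

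Write a point of $Y$ as $y\cdot dx+\tau\,d\vartheta$, where $x\in\RR^m$ are transverse coordinates for $\G$ and $\vartheta\in S^1$. Then $\lambda=y\cdot dx$. Hence $\lambda\wedge(d\lambda)^m=0$, and $Y$ is coisotropic.

The set $\{\tau>0\}$ is a neighborhood of the $0$-section in the conormal bundle $(\widetilde B\times T^*T^m)/\pi_1(B)$ of $\G$, and there $\h$ is the horizontal foliation. In a fiber over $B$ fix the transversal $\Sigma=T^m\times\{|y|\le\delta\}$, with $\delta$ small. Near $\{y=0\}$, the holonomy maps of $\h$ are the cotangent lifts
\[
\Phi(x,y)=\big(f(x),(Df_x)^{-T}y\big),\qquad f\in\pi_1(B).
\]

\smallskip
\emph{Step 3: a maximum principle.} Take coisotropic embeddings converging to $Y$ in $C^\infty$. They induce forms $\lambda_j\to\lambda$ on $Y$. By Proposition~\ref{prop:fol} they also induce foliations $\h_j\to\h$ on a fixed neighborhood of the $0$-section containing $\Sigma$. It suffices to find an $n$-disk of zeros of $\lambda_j$ for all large $j$.

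Write $\lambda_j|_{T\Sigma}=a_j\cdot dx+b_j\cdot dy$, so that $a_j\to y$ and $b_j\to0$ in $C^1$. For large $j$ the set $\Gamma_j=\{a_j=0\}\subset\Sigma$ is a graph over $T^m$ converging to $\{y=0\}$, and $|a_j(x,y)-a_j(x,y')|\ge\frac12|y-y'|$. Let $\mu_j$ be the maximum of $|b_j|$ on $\Gamma_j$, attained at $z_j$. The mean value inequality in $y$ gives
\begin{equation}\label{eqn:max}
|b_j|\le\mu_j+\epsilon_j|a_j|\quad\text{on }\Sigma,\qquad \epsilon_j=2\sup\|\partial_yb_j\|\to0.
\end{equation}

Suppose $\mu_j>0$ for infinitely many $j$. Along a subsequence, $z_j\to(x,0)$ and $b_j(z_j)/\mu_j\to v$ with $|v|=1$. By \eqref{eqn:expand}, choose $f$ with $|Df_xv|>1$. Lifting the corresponding loop in $B$ to the leaves of $\h_j$ gives holonomy maps $\Phi_j$, defined near $(x,0)$. They preserve $\lambda_j|_{T\Sigma}$ and converge to $\Phi$ in $C^1$. The inverse transpose of $D\Phi_{(x,0)}$ is $\operatorname{diag}\big((Df_x)^{-T},Df_x\big)$, so
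\[
\mu_j^{-1}(a_j,b_j)\big(\Phi_j(z_j)\big)=(D\Phi_j)_{z_j}^{-T}\big(0,\,b_j(z_j)/\mu_j\big)\longrightarrow(0,\,Df_xv).
\]
Evaluating \eqref{eqn:max} at $\Phi_j(z_j)$ and dividing by $\mu_j$ gives $|Df_xv|\le1$ in the limit, a contradiction.

Thus $\mu_j=0$ for large $j$. Since $\lambda_j$ also annihilates $T\h_j$, which is complementary to $T\Sigma$, it vanishes at every point of $\Gamma_j$. It then vanishes on the plaques of $\h_j$ through a small $m$-disk in $\Gamma_j$. These fill out a disk of dimension $m+r=n$.
\end{proof}

\section{Neighborhood theorems for Legendrian foliations}\label{sec:nbhd}

\subsection{The contact condition along $Y$}

In this section $\lambda$ is a $1$-form on $Y^k$ such that $\Omega_\lambda$ has constant rank $2m=2(k-n)$. For $k=n+1$, formula \eqref{eqn:power} shows that this means exactly that $\lambda$ is a regular equation. The kernel
\[
K=\ker\Omega_\lambda\subset\hT Y
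\]
is a vector bundle of rank $2n+1-k$ over all of $Y$, singular points included.

Suppose $Y$ lies in a manifold $M^{2n+1}$, with normal bundle $\nu=(\hT M|_Y)/\hT Y$. Any $1$-form $\alpha$ with $\alpha|_{TY}=\lambda$ defines a map between bundles of equal rank,
\[
P_\alpha:\nu\to K^*,\qquad P_\alpha[u]=\Omega_\alpha(\,\cdot\,,u)|_K ,
\]
which depends affinely on $\alpha$.

\begin{lemma}\label{lem:criterion}
The form $\alpha$ is contact along $Y$ if and only if $P_\alpha$ is an isomorphism.
\end{lemma}

\begin{proof}
If $P_\alpha$ is not onto at some point, then a nonzero element of $K$ lies in $\ker\Omega_\alpha$. Conversely, let $P_\alpha$ be an isomorphism and $u\in\ker\Omega_\alpha$. Then $P_\alpha[u]=0$, so $u\in\hT Y$, and hence $u\in K$. As $u$ is annihilated by the image of $P_\alpha$, it is zero.
\end{proof}

\subsection{Existence and uniqueness}

\begin{lemma}[Existence]\label{lem:exist}
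There are a vector bundle $E\to Y$ of rank $2n+1-k$ and a contact form $\alpha$ near its $0$-section such that $\alpha|_{TY}=\lambda$. The $0$-section is coisotropic.
\end{lemma}

\begin{proof}
The bundle $\pi:T^*Y\oplus\RR\to Y$ is dual to $\hT Y$. Let $E$ be a complement to the annihilator of $K$, and restrict to $E$ the form
\[
\alpha=\pi^*\lambda+dz-\textstyle\sum p_i\,dq_i ,
\]
where $z$ is the coordinate on $\RR$ and $\sum p_i\,dq_i$ is the canonical form of $T^*Y$. Then $\alpha|_{TY}=\lambda$. For $(v,a)\in K$ and a vertical vector $e=(\eta,c)\in E$ at the $0$-section,
\[
\Omega_\alpha\big((v,a),(e,0)\big)=\eta(v)+ac .
\]
So $P_\alpha$ is the restriction map $E\to K^*$, which is an isomorphism. Now apply Lemmas~\ref{lem:criterion} and~\ref{lem:rank}.
\end{proof}

\begin{lemma}[Uniqueness]\label{lem:unique}
Let $Y\subset M$ be coisotropic for $\xi_0=\ker\alpha_0$ and for $\xi_1=\ker\alpha_1$, and suppose $T_pY\cap\xi_0=T_pY\cap\xi_1$ for all $p\in Y$. Then there is a diffeomorphism $\phi$ between neighborhoods of $Y$ with $\phi|_Y=\id_Y$ and $\phi^*\xi_1=\xi_0$.
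\end{lemma}

\begin{proof}
\emph{Step 1: matching the forms on $TY$.} Let $\lambda_i=\alpha_i|_{TY}$. Off the common zero set $S$ we have $\lambda_1=\mu\lambda_0$, with $\mu$ smooth and nowhere zero. At $p\in S$ we have $d\lambda_0\ne0$, so some coordinate component $a_0$ of $\lambda_0$ has $da_0(p)\neq0$. The same component $a_1$ of $\lambda_1$ vanishes wherever $a_0$ does. Hence $a_1/a_0$ extends smoothly across the hypersurface $\{a_0=0\}$ near $p$. This extends $\mu$ smoothly over $Y$, and by symmetry $1/\mu$ extends too. After dividing $\alpha_1$ by a nowhere zero extension of $\mu$ near $Y$, we may assume $\lambda_0=\lambda_1=\lambda$.

\smallskip
\emph{Step 2: a path of contact forms.} By Lemma~\ref{lem:criterion}, each $P_{\alpha_i}$ is invertible. Choose tubular neighborhood embeddings $e_i:K^*\to M$ which are the identity on $Y$ and induce $P_{\alpha_i}^{-1}$ on normal bundles. Replace $\alpha_i$ by $e_i^*\alpha_i$. Both forms now live on $K^*$, restrict to $\lambda$, and satisfy $P_{\alpha_i}=\id$. The same holds for $\alpha_t=(1-t)\alpha_0+t\alpha_1$. By Lemma~\ref{lem:criterion}, these forms are contact near $Y$ for all $t\in[0,1]$.

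\smallskip
\emph{Step 3: Moser's argument.} The form $\gamma=\alpha_1-\alpha_0$ vanishes on $TY$. Let $H$ be the fiberwise linear function $H(e)=\gamma_p(e)$, for $e\in K_p^*$. Then $H=0$ and $dH=\gamma$ at every point of $Y$. Near $Y$, define a vector field $X_t$ and a function $h_t$ by
\[
i_{(X_t,h_t)}\Omega_{\alpha_t}=dH-\gamma+H\,ds .
\]
This says that $\alpha_t(X_t)=-H$ and $i_{X_t}d\alpha_t+h_t\alpha_t=dH-\gamma$. Therefore
\[
\dot\alpha_t+\LL_{X_t}\alpha_t=-h_t\alpha_t .
\]
The right side of the defining equation vanishes along $Y$, so $X_t$ does too. Its flow $\phi_t$ thus exists near $Y$ for $t\in[0,1]$ and fixes $Y$ pointwise, and $\phi_1^*\alpha_1$ is a positive multiple of $\alpha_0$. Take $\phi=e_1\circ\phi_1\circ e_0^{-1}$.
\end{proof}

Theorem~\ref{thm:nbhd} is the case $k=n+1$ of Lemmas~\ref{lem:exist} and~\ref{lem:unique}.

\begin{thebibliography}{LOTV14}

\bibitem[Gei08]{Gei08}
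H.~Geiges, \emph{An introduction to contact topology}, Cambridge University Press, 2008.

\bibitem[Gir91]{Gir91}
E.~Giroux, \emph{Convexit\'e en topologie de contact}, Comment. Math. Helv. \textbf{66} (1991), 637--677.

\bibitem[Got82]{Got82}
M.~J. Gotay, \emph{On coisotropic imbeddings of presymplectic manifolds}, Proc. Amer. Math. Soc. \textbf{84} (1982), 111--114.

\bibitem[Hua13]{Hua13}
Y.~Huang, \emph{On Legendrian foliations in contact manifolds I: Singularities and neighborhood theorems}, arXiv:1306.6367. Statements and numbering refer to the version of June 2013.

\bibitem[Hua14]{Hua14}
Y.~Huang, \emph{Non-existence of certain singularities in Legendrian foliations}, arXiv:1411.5870.

\bibitem[Kup64]{Kup64}
I.~Kupka, \emph{The singularities of integrable structurally stable Pfaffian forms}, Proc. Nat. Acad. Sci. U.S.A. \textbf{52} (1964), 1431--1432.

\bibitem[LOTV14]{LOTV14}
H.~V. L\^e, Y.-G. Oh, A.~G. Tortorella, and L.~Vitagliano, \emph{Deformations of coisotropic submanifolds in Jacobi manifolds}, arXiv:1410.8446.

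\bibitem[Man77]{Man77}
R.~Ma\~n\'e, \emph{Quasi-Anosov diffeomorphisms and hyperbolic manifolds}, Trans. Amer. Math. Soc. \textbf{229} (1977), 351--370.

\bibitem[Nie13]{Nie13}
K.~Niederkr\"uger, \emph{Higher dimensional contact topology via holomorphic disks}, arXiv:1303.7415.

\bibitem[PSV26]{PSV26}
F.~Pugliese, G.~Sparano, and L.~Vitagliano, \emph{The symplectic-to-contact dictionary}, arXiv:2601.22775.

\bibitem[Sac19]{Sac19}
K.~Sackel, \emph{Getting a handle on contact manifolds}, arXiv:1905.11965.

\end{thebibliography}

\end{document}
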